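\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem A$'$}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Fibred K\"ahler groups]{A short proof of Catanese's theorem on fibred K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese characterized the homomorphisms from the fundamental group of a
compact K\"ahler manifold to a surface group which come from a holomorphic
fibration. In particular, a surjection comes from a fibration without multiple
fibres exactly when its kernel is finitely generated.

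We give a short proof of the whole theorem, which uses neither the isotropic
subspace theorem nor Fuchsian groups. A single pair of cohomology classes
produces the fibration. The rest follows from a remark on free groups of
infinite rank and from a count of winding numbers. The same argument yields
Catanese's results on Zariski open sets.
\end{abstract}

\maketitle

\section{Introduction}

Castelnuovo and de Franchis discovered that two independent holomorphic
$1$-forms with vanishing wedge product define a fibration over a curve of genus
at least $2$. Some eighty years later it was understood that, on a compact
K\"ahler manifold, the existence of such a fibration is a topological matter.
Siu \cite{siu} and Beauville (appendix to \cite{cat91}) read it off the
fundamental group, and Catanese's isotropic subspace theorem \cite{cat91} reads
it off the cohomology ring. Bauer \cite{bauer} and Arapura \cite{ara} treated
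Zariski open sets.

In \cite{cat03} Catanese determined when a \emph{given} homomorphism to the
surface group $\Pi_g$, or to the free group $\F_g$, comes from a fibration
(here $g\geq 2$). His central statements are these.

\begin{thmA}
Let $X$ be a compact K\"ahler manifold. A homomorphism
$\psi:\pi_1(X)\to\Pi_g$ is induced by a pencil without multiple fibres if and
only if it is surjective with finitely generated kernel.
\end{thmA}

\begin{thmB}
The same holds for a homomorphism $\psi:\pi_1(Y)\to\F_g$, where $Y$ is Zariski
open in a compact K\"ahler manifold.
\end{thmB}

Our aim is a simple proof of the main theorem of that paper,
\cite[Theorem 4.3]{cat03}, which consists of Theorem A and of two
cohomological criteria. It is Theorem \ref{main} below, and its proof is
complete at the end of Section 4. The last two sections obtain from the same
lemmas Theorems 5.4 (with a small correction) and 6.4 of \cite{cat03}.

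The original proof rests on three tools: the isotropic subspace theorem, a
comparison of two maps inside a Jacobian, and the fact that in a cocompact
Fuchsian group a finitely generated normal subgroup of infinite index is
trivial. This fact goes back to Greenberg \cite{gre} (see also \cite{ks}). In
\cite{cat03} it is proved through fundamental domains and limit sets, and it is
needed for groups with torsion, because of the multiple fibres. The recent
extension to orbifold groups by Cogolludo-Agust\'in and Elduque \cite{ce}
relies on the same property and on Arapura's theorem on characteristic
varieties.

We do without these tools, thanks to two observations.
\begin{itemize}
\item Each normal subgroup that has to be killed lies in the kernel of a
homomorphism onto $\Z$. That kernel is free of infinite rank, and there the
claim is evident (Lemma \ref{free}). Applied in the target group, this makes
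$\psi$ factor through a pencil. Applied in the fundamental group of the base
curve, it shows that the two groups coincide.
\item Winding numbers around the lifts of a fibre of multiplicity $m>1$ give
infinitely many homomorphisms from the kernel to $\Z/m$ (Lemma \ref{wind}).
So nothing has to be proved about orbifold groups.
\end{itemize}

The remaining ingredients are not new. The plan of finding a pencil and then
eliminating a finitely generated normal subgroup is Catanese's. Lemma
\ref{seq} is the usual homotopy sequence of a fibration (\cite[Lemma 3]{cko}).
Lemmas \ref{cdf} and \ref{perp} are the elementary part of \cite{cat91},
and we prove the former along the lines recalled in the introduction of
\cite{nr}. To factor a homomorphism by noting that the group of a fibre is
finitely generated and normal is a familiar device: see \cite[\S 4.3]{delz},
and \cite{py} for a general account. The link between multiple fibres and
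torsion in first homology is also well known \cite{ser}.

For Theorem \ref{main} we take for granted, besides elementary topology and
function theory, only the Hodge decomposition, Stein factorization, and Hopf's
theorem \cite{hopf} that a surjective endomorphism of $\Pi_g$ is injective. The
last is not used for Theorem A.

\section{Notation}

\begin{itemize}
\item A \emph{curve} is a compact Riemann surface with finitely many points,
possibly none, removed. The non abelian fundamental groups of curves are the
surface groups $\Pi_g$ and the free groups $\F_g$, where always $g\geq 2$.

\item $X$ is a connected compact K\"ahler manifold and $Y=X-D$ is a non empty
Zariski open set. We allow blow-ups inside $D$, and so take $D$ to be a divisor
with simple normal crossings. For Theorem \ref{main} the reader may put $Y=X$.

\item A \emph{pencil} is a holomorphic surjection $f:Y\to C$ onto a curve which
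extends, after such blow-ups, to a holomorphic map $\bar f:X\to\bar C$ with
connected fibres. By Ehresmann's theorem for the pair $(X,D)$, it is a
differentiable fibre bundle outside a finite set $B\subset C$. Its
\emph{general fibre} $F$ is the complement of a normal crossings divisor in a
connected compact K\"ahler manifold. Hence the image $N$ of $\pi_1(F)$ in
$\pi_1(Y)$ is finitely generated.

\item For $p\in C$, $m_p$ is the greatest common divisor of the multiplicities
in the divisor $f^*(p)$ on $Y$. The fibre is \emph{multiple} if $m_p>1$.

\item A homomorphism $\psi$ is \emph{induced} by $f$ if $\psi=\rho\circ f_*$
for an isomorphism $\rho$.

\item A subspace of $H^1(Y,\Q)$ is \emph{isotropic} if the cup product, with
values in $H^2(Y,\Q)$, vanishes on it.
\end{itemize}

Recall also that, for a closed analytic hypersurface $Z$ in a connected complex
manifold $M$, the group $\pi_1(M)$ is the quotient of $\pi_1(M-Z)$ by the
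\emph{meridians}, the boundaries of small discs transversal to $Z$ at its smooth
points.

\section{Finitely generated normal subgroups}

\begin{lem}\label{free}
Let $G$ be $\Pi_g$ or $\F_g$, and let $a:G\to\Z$ be a non zero homomorphism. A
finitely generated normal subgroup $K$ of $G$ contained in $\ker a$ is trivial.
\end{lem}

\begin{proof}
We may assume that $a$ is onto. The group $\ker a$ is free, being the
fundamental group of a non compact surface. If it had $d<\infty$ generators,
then $a^{-1}(n\Z)$ would have $d+1$ generators for every $n\geq1$. But this is
the group of an $n$-sheeted cover, which has Euler number at most $-n$ and so
first Betti number greater than $n$. Thus $\ker a$ has an infinite basis.

Some letter $x$ of this basis occurs in none of the finitely many generators of
$K$, hence in no element of $K$. For $1\neq k\in K$ it would occur in
$xkx^{-1}\in K$.
\end{proof}

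\section{Fibrations over curves}

The first two lemmas are topological, and hold for any pencil $f:Y\to C$.

\begin{lem}\label{seq}
The subgroup $N$ is normal and $f_*$ is surjective. A homomorphism from
$\pi_1(Y)$ to a torsion free group which kills $N$ factors through $f_*$. If
there are no multiple fibres, then $\ker f_*=N$.
\end{lem}

\begin{proof}
The bundle over $C-B$ gives an exact sequence
$$\pi_1(F)\to\pi_1(Y-f^{-1}(B))\to\pi_1(C-B)\to1.$$
Let $\gamma_p$ be a small loop around $p\in B$. A meridian of a component of
multiplicity $\mu$ of $f^*(p)$ maps to a conjugate of $\gamma_p^{\mu}$.
Dividing by the meridians, we find that $N$ is normal and that $\pi_1(Y)/N$ is
obtained from $\pi_1(C-B)$ by imposing the relations $\gamma_p^{m_p}=1$. Since
$\pi_1(C)$ is obtained by imposing $\gamma_p=1$, all the claims follow.
\end{proof}

\begin{lem}\label{wind}
If $\pi_1(C)$ is infinite and $\ker f_*$ is finitely generated, then $f$ has no
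multiple fibres.
\end{lem}

\begin{proof}
Identify the universal cover of $C$ with the plane $\R^2$, and let
$\tilde f:\tilde Y\to\R^2$ be the pull-back of $f$. Then $\tilde Y$ is
connected and $\pi_1(\tilde Y)=\ker f_*$. Suppose that $m=m_p>1$, and let $q$ be
one of the infinitely many points of the plane over $p$.

To a loop $\ell$ in $\tilde Y-\tilde f^{-1}(q)$ assign the winding number of
$\tilde f\circ\ell$ around $q$. On meridians of $\tilde f^{-1}(q)$ this number
is divisible by $m$, so we obtain a homomorphism
$$w_q:\pi_1(\tilde Y)\to\Z/m .$$
As $F$ is connected, a small circle around $q$ lifts to a loop in $\tilde Y$.
On this loop $w_q=1$, while $w_{q'}=0$ for every other $q'$ over $p$. Hence the
$w_q$ are all distinct. But a finitely generated group has only finitely many
homomorphisms to $\Z/m$.
\end{proof}

For the rest of this section $Y=X$. Holomorphic forms on $X$ are closed, and
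the Hodge decomposition gives:
\begin{itemize}
\item[(H1)] Every $u\in H^1(X,\C)$ is uniquely of the form
$[\omega_u+\bar\eta_u]$, with $\omega_u$ and $\eta_u$ holomorphic $1$-forms.
\item[(H2)] If $u\cup v=0$, then $\omega_u\wedge\omega_v=0$.
\end{itemize}
By uniqueness, a real class $u$ with $\omega_u=0$ is zero. The same holds on
$F$, so a real class $u$ vanishes on a general fibre of a pencil as soon as
$\omega_u$ does.

\begin{lem}[Castelnuovo--de Franchis]\label{cdf}
Let $u,v\in H^1(X,\Z)$ be linearly independent, with $u\cup v=0$. Then $u$
vanishes on the general fibre of some pencil.
\end{lem}

\begin{proof}
It suffices to find a non constant holomorphic map $h$ from $X$ to a compact
curve with $dh\wedge\omega_u=0$. Its Stein factorization is then the required
pencil. By (H2), $\omega_v=\lambda\omega_u$ for a meromorphic function
$\lambda$.

Suppose that $\lambda$ is constant. Then $0\neq v-\lambda u=[\bar\eta]$ with
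$\eta$ holomorphic, so $\lambda\notin\R$. Since $[\eta]=v-\bar\lambda u$, the
periods of $\eta$ lie in the lattice $\Lambda=\Z+\bar\lambda\Z$, and
$\eta=(\lambda-\bar\lambda)\omega_u$ by (H1). Take
$h=\int\eta:X\to\C/\Lambda$.

Otherwise take $h=\lambda$. We have $dh\wedge\omega_u=d\omega_v=0$, and it
remains to see that $h$ is a holomorphic map to $\PP^1$. Near a point $x$ write
$\omega_u=d\phi$ with $\phi(x)=0$. If $x$ were a point of indeterminacy, the
closure of every level set of $h$ would have a branch through $x$. As
$dh\wedge d\phi=0$, the function $\phi$ is constant, hence zero, on each of
these infinitely many distinct hypersurface germs. This is impossible, because
$\phi\not\equiv0$.
\end{proof}

\begin{cor}\label{fact}
Let $G$ be $\Pi_g$ or $\F_g$. Every surjection $\psi:\pi_1(X)\to G$ equals
$\rho\circ f_*$ for a pencil $f:X\to C$ and a surjection $\rho:\pi_1(C)\to G$.
\end{cor}

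\begin{proof}
Since $g\geq2$, there are independent classes $a,b\in H^1(G,\Z)$ with
$a\cup b=0$. Lemma \ref{cdf}, applied to $\psi^*a$ and $\psi^*b$, gives a pencil
with $\psi(N)\subset\ker a$. The subgroup $\psi(N)$ is finitely generated and
normal, so it is trivial by Lemma \ref{free}. As $G$ is torsion free, Lemma
\ref{seq} applies.
\end{proof}

The next lemma serves only for the cohomological criteria.

\begin{lem}\label{perp}
Let $f:X\to C$ be a pencil and $W=f^*H^1(C,\Q)$. A non zero subspace
$V\subset W$ is maximal isotropic in $H^1(X,\Q)$ if and only if it is maximal
isotropic in $W$.
\end{lem}

\begin{proof}
Pick $0\neq f^*c\in V$. It is enough to show that any $u\in H^1(X,\Q)$ with
$u\cup f^*c=0$ lies in $W$. By (H2), $\omega_u\wedge f^*\omega_c=0$. So
$\omega_u$, and with it $u$, vanishes on a general fibre. Now apply Lemma
\ref{seq} to $u:\pi_1(X)\to\Q$.
\end{proof}

The map $f^*$ is injective on $H^1(C,\Q)$ because $f_*$ is onto, and on
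$H^2(C,\Q)$ because a fibre has positive K\"ahler volume. Hence the dimension of
every maximal isotropic subspace of $W$ is the genus of $C$.

\begin{teo}[{\cite[Theorem 4.3]{cat03}}]\label{main}
Let $X$ be a compact K\"ahler manifold and let $\psi:\pi_1(X)\to\Pi_g$ be a
homomorphism with kernel $H$. Write $\psi^*$ for the map
$H^1(\Pi_g,\Q)\to H^1(X,\Q)$. Conditions {\rm 1), 2), 3)} below are equivalent,
and so are conditions {\rm 4), 5)}.
\begin{itemize}
\item[1)] $\psi$ is induced by a pencil onto a curve of genus $g$.
\item[2)] $\psi$ is surjective, and some maximal isotropic subspace of
$H^1(X,\Q)$ has dimension $g$ and lies in the image of $\psi^*$.
\item[3)] $\psi^*$ is injective, and some maximal isotropic subspace of
$H^1(X,\Q)$ has dimension $g$ and lies in the image of $\psi^*$.
\item[4)] $\psi$ is induced by a pencil without multiple fibres onto a curve of
genus $g$.
\item[5)] $\psi$ is surjective and $H$ is finitely generated.
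\end{itemize}
\end{teo}

\begin{proof}
4) $\Rightarrow$ 5). By Lemma \ref{seq}, $\psi$ is onto and $H=N$.

5) $\Rightarrow$ 4). Write $\psi=\rho\circ f_*$ as in Corollary \ref{fact}. The
group $\pi_1(C)$ is non abelian, since $\rho$ is onto. Its normal subgroup
$\ker\rho=f_*(H)$ is finitely generated, and lies in the kernel of
$a\circ\rho$ for any non zero homomorphism $a$ from the target to $\Z$. By
Lemma \ref{free}, $\rho$ is an isomorphism. By Lemma \ref{wind}, there are no
multiple fibres.

1) $\Rightarrow$ 2) follows from Lemma \ref{perp} and the comment after it,
and 2) $\Rightarrow$ 3) is clear.

3) $\Rightarrow$ 1). The image $G$ of $\psi$ is finitely generated, and
$b_1(G)\geq2g$ because $\psi^*$ is injective. As the group of a covering
surface, $G$ is either free or isomorphic to $\Pi_k$, where
$k-1=[\Pi_g:G](g-1)$. So Corollary \ref{fact} gives $\psi=\rho\circ f_*$ with
$\rho:\pi_1(C)\to G$ onto. The given maximal isotropic subspace then lies in
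$W$, whence $C$ has genus $g$. The injection
$\rho^*:H^1(G,\Q)\to H^1(C,\Q)$ is therefore bijective. Since the cup product of
$C$ is non zero, $G$ is not free. Thus $k=g$ and $G=\Pi_g$, and $\rho$ is an
isomorphism by Hopf's theorem.
\end{proof}

\begin{oss}
In 5) it is enough that the abelianization of $H$ be finitely generated. Indeed
$\ker\rho$ is a quotient of $H$ and a subgroup of the free group
$\ker(a\circ\rho)$, so it is then free of finite rank. And the proof of Lemma
\ref{wind} only counts homomorphisms to $\Z/m$.
\end{oss}

\section{The non compact case}

Now $D$ may be non empty. The Hodge decomposition is replaced by Deligne's
bigrading (\cite[1.2.11 and \S3.2]{del}, see also \cite{mor}, \cite{ps}), whose
construction requires only that $X$ be compact K\"ahler. Global logarithmic
forms are closed and inject into cohomology, and there is a decomposition
$H^k(Y,\C)=\bigoplus_{0\leq p,q\leq k}I_k^{p,q}$ such that cup product adds
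bidegrees and
$$\bigoplus_q I_k^{k,q}=H^0(X,\Omega^k_X(\log D)),\qquad
\bigoplus_q I_1^{0,q}=\overline{H^0(X,\Omega^1_X)}.$$
Thus (H1) holds for $H^1(Y,\C)$, with $\omega_u$ logarithmic and $\eta_u$
holomorphic on $X$. So does (H2), since $\omega_u\wedge\omega_v$ is the part of
$u\cup v$ with $p=2$.

\begin{lem}\label{open}
Lemma \ref{cdf}, Corollary \ref{fact} and Lemma \ref{perp} hold with $Y$ in
place of $X$.
\end{lem}

\begin{proof}
In the first case of Lemma \ref{cdf}, the form $\eta$ is holomorphic on $X$ and
has the same periods on $X$ as on $Y$. In the second case $h$ is meromorphic on
$X$, and the local argument shows that it has no indeterminacy on $Y$. Blow-ups
inside $D$ make it holomorphic. In both cases, let $\bar f:X\to\bar C$ be the
Stein factorization of $h$. Only finitely many of its fibres lie in $D$, so
$Y\to\bar f(Y)$ is a pencil, and $u$ vanishes on its general fibre as before.
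The other two proofs need no change.
\end{proof}

As in \cite{cat03}, a pencil $f:Y\to C$ has \emph{type $g$} if $\pi_1(C)$ is
isomorphic to $\Pi_g$ or to $\F_g$.

\begin{teo}[{cf.\ \cite[Theorem 5.4]{cat03}}]\label{log}
Let $\psi:\pi_1(Y)\to\F_g$ be a homomorphism with kernel $H$, and put
$V=\psi^*H^1(\F_g,\Q)$. Conditions {\rm 1), 2)} below are equivalent, and so
are conditions {\rm 1$'$), 2$'$)}.
\begin{itemize}
\item[1)] $\psi=\rho\circ f_*$ for a surjection $\rho$ and a pencil $f:Y\to C$
of type $g$, with $f^*H^2(C,\Q)\neq0$ if $C$ is compact.
\item[2)] $\psi$ is surjective and $V$ is maximal isotropic in $H^1(Y,\Q)$.
\item[1$'$)] $\psi$ is induced by a pencil of type $g$ having no multiple
fibres.
\item[2$'$)] $\psi$ is surjective and $H$ is finitely generated.
\end{itemize}
In {\rm 1)}, the curve $C$ is compact exactly when $V$ is contained in
$H^1(X,\Q)$ and is isotropic there.
\end{teo}

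\begin{proof}
By Lemma \ref{open}, the proof of 4) $\Leftrightarrow$ 5) above proves
1$'$) $\Leftrightarrow$ 2$'$) word for word.

Under either 1) or 2) we have $\psi=\rho\circ f_*$ with $\rho$ onto. Then
$V=f^*L$, where $L=\rho^*H^1(\F_g,\Q)$ is isotropic of dimension $g$. By Lemma
\ref{open}, $V$ is maximal isotropic if and only if it is so in
$W=f^*H^1(C,\Q)$. If $C$ is not compact, $W$ is isotropic and the condition
reads $b_1(C)=g$. If $C$ is compact and $f^*H^2(C,\Q)\neq0$, it says that $C$
has genus $g$. In the remaining case it fails, since $W$ is isotropic of
dimension at least $2g$. This proves 1) $\Leftrightarrow$ 2).

The last assertion is unaffected by blow-ups, which preserve $H^1$ and are
injective on $H^2$. If $C$ is compact, $V=\bar f^*L$ is isotropic in
$H^1(X,\Q)$. If it is not, then $V=W$. Should $W$ lie in $H^1(X,\Q)$, it
vanishes on the meridians of $D$, so all classes on $C$ vanish on the loops
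around the punctures. Then $V=\bar f^*H^1(\bar C,\Q)\neq0$, which is not
isotropic on $X$.
\end{proof}

\begin{oss}
The condition on $H^2$ in 1) is automatic for $Y=X$. It is absent from
\cite{cat03}, but cannot be omitted. If $Y$ is the complement of the zero
section in a line bundle of degree one over a compact curve of genus $g$, then
$H^1(Y,\Q)$ has dimension $2g$ and is isotropic, by the Gysin sequence.
\end{oss}

\section{Fibred open surfaces}

Let $U=S-D$, where $S$ is a smooth projective surface and $D$ is any non empty
reduced divisor. The ends of $U$ correspond to the connected components of $D$.
The group of an end is $\pi_1(T-D)$, where $T$ is a regular neighbourhood of the
component.

\begin{teo}[{\cite[Theorem 6.4]{cat03}}]
Suppose that
\begin{itemize}
\item[(P1)] there is an exact sequence $1\to\Pi_r\to\pi_1(U)\to\F_g\to1$, with
$g\geq2$ (any genus $r\geq0$ is allowed);
\item[(P2)] the Euler number of $U$ is $e(U)=2(g-1)(r-1)$;
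\item[(P3)] in $\F_g$, the group of each end has cyclic image and each meridian
of $D$ has non trivial image.
\end{itemize}
Then the sequence in {\rm (P1)} is induced by a proper holomorphic submersion
$f:U\to C$ onto a curve.
\end{teo}

\begin{proof}
By Theorem \ref{log}, the map onto $\F_g$ is induced by a pencil $f:U\to C$
without multiple fibres. From here we follow \cite{cat03}.

Suppose that $f$ has a point of indeterminacy $x\in S$. Then $\bar C=\PP^1$, and
for each puncture $p$ of $C$ the level curve $f=p$ has a branch through $x$,
necessarily contained in $D$. The meridians of these branches belong to one
end, and their images span $H_1(C,\Q)=\Q^g$. This contradicts (P3). So $f$
extends to $\bar f:S\to\bar C$. If the image of a component of $D$ met $C$, its
meridian would die in $\pi_1(C)$. Hence $U=\bar f^{-1}(C)$, and $f$ is proper.

Let $s$ be the genus of $F$. By Lemma \ref{seq}, $\Pi_r=N$ is a quotient of
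$\pi_1(F)$, so $s\geq r$. Additivity of the Euler number gives
$$e(U)=2(g-1)(s-1)+\sum_{p\in C}\bigl(e(f^{-1}(p))-e(F)\bigr).$$
By the Zeuthen--Segre theorem (\cite[III.11.4, III.11.5]{bhpv}) each term of
the sum is non negative, and vanishes only if the fibre is smooth or is a
multiple of a smooth elliptic curve. By (P2) all the terms vanish. As no fibre
is multiple, $f$ is a submersion.
\end{proof}

\end{document}
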